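\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\kG}{\mathtt{k}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\dt}{\tilde{d}_h}
\newcommand{\pd}[2]{\frac{\partial #1}{\partial #2}}

\begin{document}

\title{Crossing singularities in the restricted $N$-body problem with
mean motion resonances: a short proof of the extension theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the resonant normal form that governs the long term motion of an
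asteroid in mean motion resonance with a planet. Its vector field is singular
when the trajectory of the asteroid meets that of a planet. Mar\`o and Gronchi
(2018), building on Gronchi and Tardioli (2013), proved that this field has a
Lipschitz-continuous extension from each side of the crossing set, and computed
the difference of the two extensions. We give a short, self-contained proof.
A change of variables and one integration by parts show that every Fourier
coefficient of the inverse distance is a $C^2$ function plus an explicit
multiple of the orbit distance. The extensions and their difference are
obtained by differentiating this identity. The resonant and the non-resonant
case are covered by the same argument.
\end{abstract}

\section{Introduction}

The motion of a near-Earth asteroid over long times is usually studied by
removing the fast angles from the Hamiltonian. The resulting equations contain
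derivatives of integrals
\begin{equation}\label{If}
I_f(\E)=\int_{\T^2}\frac{f(V)}{d(\E,V)}\,dV .
\end{equation}
Here $\E$ describes the trajectories of the asteroid and of a planet, $V$ is
the pair of mean anomalies, and $d$ is the distance between the two bodies.
The weight $f$ is $1$ for the averaged terms, and a sine or a cosine for the
terms due to a mean motion resonance. If the trajectories cross, $d$ has a zero
and we can no longer differentiate under the integral sign.

Gronchi and Milani \cite{gm98} showed how to continue the averaged evolution
through a crossing when the planets have circular coplanar orbits, and Gronchi
\cite{g02} removed this restriction. Using the signed orbit distance of
\cite{gt07}, Gronchi and Tardioli \cite{gt13} proved that the averaged vector
field extends from each side of the crossing set to a Lipschitz-continuous
field, and found the jump. Mar\`o and Gronchi \cite{mg18} obtained the
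corresponding theorem for the resonant normal form. The method was later used
to compute proper elements of resonant asteroids \cite{fgs22}.

The proofs in \cite{gt13,mg18}, the only ones we know of, replace $d^2$ by its
Taylor polynomial of degree two and then control the error. This requires
bounds for the second derivatives of the integrals, whose individual terms are
not all bounded, so that cancellations have to be tracked. The resonant case
uses three lemmas and ten estimates from the non-resonant one, followed by a
further expansion of the weight.

We shall prove the theorems of both papers without approximating the distance.
We choose coordinates in which $d^2$ is exactly a constant plus a sum of two
squares. The kernel $1/d$ is then radial, and one integration by parts gives
the singular part of $I_f$ as a boundary term. The only estimate needed is
that $\rho\sqrt{x^2+\rho^2}$ has bounded first and second derivatives in $x$
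for $0<\rho\le1$.

The tools are not new. The coordinates are those of the Morse lemma with
parameters \cite[Appendix C.6]{hor}, whose proof for a minimum is recalled
below. Their linear part, followed by polar coordinates, is used in
\cite{gt13} to integrate the approximated kernel. The phenomenon is akin to the
classical jump of the normal derivative of a single layer potential
\cite[Chapter VI]{kellogg}. In the numerical analysis of such potentials, Beale
and Tlupova \cite[Section 3]{bt23} also make the kernel exactly radial, by a
substitution along rays that is not smooth at the origin. Our contribution is
to apply a smooth reduction of this kind to the crossing problem, where it
replaces all the remainder estimates.

Sections~\ref{sec:eq} and~\ref{sec:dist} introduce the normal form and the
signed orbit distance. Section~\ref{sec:sing} contains the theorems and their
proof. In Section~\ref{sec:gen} we deduce the regularity of the evolution of
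the signed distance.

\section{The equations in the resonant case}\label{sec:eq}

We take the model of \cite[Section 2]{mg18}. Let $(L,G,Z,\ell,g,z)$ be
Delaunay's elements of the asteroid, $\kG$ Gauss's constant, and $\mu_j$ the
mass of planet $j$ in solar masses. The resonant planet is called Jupiter and
has index $5$. If $\hh=(h^*,h_5^*)\in\mathbb{Z}^2$ defines the resonance, we put
$\sigma=h^*\ell+h_5^*\ell_5$ and $S=L/h^*$. The variables
$\Y=(S,G,Z,\sigma,g,z)$ evolve according to
\begin{equation}\label{ham}
\dot\Y=\mathbb{J}_3\nabla_\Y\mathscr{H},\qquad
\mathscr{H}=\Ham_0+\epsilon(\overline{\Ham}_1+\Ham_{res}),
\end{equation}
where $\mathbb{J}_3$ is the standard symplectic matrix of order $6$, $\Ham_0$
is smooth, and
\begin{align}
\epsilon\overline{\Ham}_1&=-\sum_{j=1}^{N-2}\frac{\mu_j\kG^2}{(2\pi)^2}
 \int_{\T^2}\frac{d\ell\,d\ell_j}{|\bm r_j-\bm r|},\label{Hbar}\\
\epsilon\Ham_{res}&=-\frac{2\mu_5\kG^2}{(2\pi)^2}\sum_{n=1}^{n_{\rm max}}
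 \bigl(I_5^{c,n}\cos n\sigma+I_5^{s,n}\sin n\sigma\bigr).\label{Hres}
\end{align}
The vectors $\bm r$ and $\bm r_j\neq0$ are the heliocentric positions of the
asteroid and of planet $j$. With $V=(\ell,\ell_5)$, the coefficients in
\eqref{Hres} are the real and imaginary parts of
\begin{equation}\label{Ics}
I_5^{c,n}+\mathrm{i}\,I_5^{s,n}=\int_{\T^2}
\Bigl(\frac{1}{|\bm r_5-\bm r|}-\frac{\bm r\cdot\bm r_5}{|\bm r_5|^3}\Bigr)
e^{\mathrm{i}n\hh\cdot V}\,dV .
\end{equation}
We work where the elements are regular coordinates, so that the positions are
smooth functions of them. Here and below, smooth means $C^\infty$. The elements
of the planets are given smooth functions of time.

We study the crossing with one planet, whose quantities carry a prime. The
terms due to the other planets are smooth, and the elements of these planets
enter only as parameters. The part of \eqref{Ics} containing
$\bm r\cdot\bm r_5$ is smooth too. Thus all the singular terms are of the form
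\eqref{If}.

\section{The signed orbit distance}\label{sec:dist}

Let $E=(y_1,\dots,y_5)=(S,G,Z,g,z)$ and $E'$ describe the trajectories of the
asteroid and of the planet. We write $\E=(E,E')$, $V=(\ell,\ell')$ and
\[
\Delta(\E,V)=\X'(E',\ell')-\X(E,\ell),\qquad d=|\Delta|,\qquad
\tau=\pd{\X}{\ell},\qquad \tau'=\pd{\X'}{\ell'},
\]
where $\X,\X'\in\R^3$ are the two positions.

Let $\E_c$ be a non-degenerate crossing configuration. We only use that
$d(\E_c,\cdot)$ vanishes at a point $V_c$ where the Hessian
$\partial_V^2d^2$ is invertible. As in \cite[Section 4]{gt13}, we suppose that
$V_c$ is the only zero. Double crossings, which \cite{mg18} also considers
separately, are treated in Remark~\ref{rem:double}.

At $(\E_c,V_c)$ we have $\Delta=0$, so $\frac12\partial_V^2d^2$ is the Gram
matrix of $-\tau,\tau'$. Hence it is positive definite and
$\tau'\times\tau\ne0$. By the implicit function theorem, $V_c$ continues for
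$\E$ near $\E_c$ to a smooth family $V_h=V_h(\E)$ of local minimum points of
$d^2$, and the matrix
\[
\A_h(\E)=\tfrac12\,\partial_V^2d^2(\E,V_h)
\]
is smooth and positive definite. The signed distance of \cite{gt07} is the
smooth function
\[
\dt(\E)=\frac{\tau'\times\tau}{|\tau'\times\tau|}\cdot\Delta\,\bigg|_{V=V_h}.
\]
Since $V_h$ is a critical point, $\Delta(\E,V_h)$ is orthogonal to $\tau$ and
$\tau'$. Therefore $|\dt|=d(\E,V_h)$. For a small neighborhood $\W$ of $\E_c$
we put $\W^\pm=\W\cap\{\pm\dt>0\}$ and $\Sigma=\W\cap\{\dt=0\}$. Finally, we
set
\begin{equation}\label{w}
w_h=\frac{\dt}{\sqrt{\det\A_h}},\qquad\text{so that}\qquad
\pd{w_h}{y_i}=\pd{}{y_i}\Bigl(\frac{1}{\sqrt{\det\A_h}}\Bigr)\dt
+\frac{1}{\sqrt{\det\A_h}}\pd{\dt}{y_i}.
\end{equation}

\section{Exact extraction of the singularities}\label{sec:sing}

The following are Theorems 1 and 2 of \cite{mg18}. The first is essentially
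\cite[Theorem 4.2]{gt13}.

\begin{theorem}\label{th1}
Let $\E_c$ be a non-degenerate crossing configuration with any planet, Jupiter
included. There is a neighborhood $\W$ of $\E_c$ such that, for $i=1,\dots,5$,
the restrictions of $\epsilon\,\partial\overline{\Ham}_1/\partial y_i$ to
$\W^\pm$ have Lipschitz-continuous extensions to $\W$ which satisfy, in all of
$\W$,
\[
\epsilon\Bigl(\pd{\overline{\Ham}_1}{y_i}\Bigr)_h^-
-\epsilon\Bigl(\pd{\overline{\Ham}_1}{y_i}\Bigr)_h^+
=-\frac{\mu'\kG^2}{\pi}\,\pd{w_h}{y_i}.
\]
\end{theorem}

\begin{theorem}\label{th2}
Let $\E_c$ be a non-degenerate crossing configuration with Jupiter. There is a
neighborhood $\W$ of $\E_c$ such that, for all $n>0$ and $i=1,\dots,5$, the
restrictions of $\partial I_5^{c,n}/\partial y_i$ and
$\partial I_5^{s,n}/\partial y_i$ to $\W^\pm$ have Lipschitz-continuous
extensions to $\W$ which satisfy, in all of $\W$,
\begin{align*}
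\Bigl(\pd{I_5^{c,n}}{y_i}\Bigr)_h^--\Bigl(\pd{I_5^{c,n}}{y_i}\Bigr)_h^+
&=4\pi\cos(n\hh\cdot V_h)\,\pd{w_h}{y_i},\\
\Bigl(\pd{I_5^{s,n}}{y_i}\Bigr)_h^--\Bigl(\pd{I_5^{s,n}}{y_i}\Bigr)_h^+
&=4\pi\sin(n\hh\cdot V_h)\,\pd{w_h}{y_i}.
\end{align*}
\end{theorem}

Inserting these extensions in \eqref{ham}--\eqref{Hres} gives Corollaries 1
and 2 of \cite{mg18}.

\begin{cor}\label{cor}
The restrictions of $\partial\mathscr{H}/\partial y_i$ to $\W^\pm\times\T$ have
Lipschitz-continuous extensions to $\W\times\T$, with
\[
\Bigl(\pd{\mathscr{H}}{y_i}\Bigr)_h^--\Bigl(\pd{\mathscr{H}}{y_i}\Bigr)_h^+
=-\frac{\mu'\kG^2}{\pi}\,\Lambda\,\pd{w_h}{y_i}.
\]
Here $\Lambda=1+2\sum_{n=1}^{n_{\rm max}}\cos n(\sigma-\hh\cdot V_h)$ if the
crossed planet is Jupiter, and $\Lambda=1$ otherwise.
\end{cor}

\subsection{Proof of Theorems \ref{th1} and \ref{th2}}

Both theorems follow from one identity.

\begin{prop}\label{prop}
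There is an open neighborhood $\W_0$ of $\E_c$ such that, for every smooth
function $f$ on $\T^2$,
\begin{equation}\label{main}
I_f=R_f-2\pi f(V_h)\,|w_h|\qquad\text{with }R_f\in C^2(\W_0).
\end{equation}
\end{prop}

\begin{proof}
\emph{1. Change of variables.} Since $V_h$ is a critical point, Taylor's
formula gives
\[
d^2=\dt^{\,2}+(V-V_h)\cdot Q\,(V-V_h),\qquad
Q(\E,V)=\int_0^1(1-t)\,\partial_V^2d^2\bigl(\E,V_h+t(V-V_h)\bigr)\,dt .
\]
The symmetric matrix $Q$ is smooth and equals $\A_h$ at $V=V_h$. Near
$(\E_c,V_c)$ it is thus positive definite, and $\xi=Q^{1/2}(V-V_h)$ is a smooth
function with
\[
d^2=\dt^{\,2}+|\xi|^2,\qquad \partial_V\xi\,\big|_{V=V_h}=\A_h^{1/2}.
\]
By the inverse function theorem, $(\E,V)\mapsto(\E,\xi)$ maps a neighborhood
$\W_0\times U$ of $(\E_c,V_c)$ diffeomorphically onto an open set, on which we
may assume $|\xi|<1$.

Fix $\chi\in C_c^\infty(U)$ equal to $1$ near $V_c$. Shrink $\W_0$ so that, for
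$\E\in\W_0$, we have $\chi(V_h)=1$ and $d>0$ on the support of $1-\chi$. None
of these choices involves $f$. Now $I_f=I_{(1-\chi)f}+I_{\chi f}$, where the
first term is smooth in $\W_0$ and
\[
I_{\chi f}=\int_{\R^2}\frac{\psi(\E,\xi)}{\sqrt{\dt^{\,2}+|\xi|^2}}\,d\xi .
\]
Here $\psi$ is the function $\chi f/|\det\partial_V\xi|$, written in the
variables $(\E,\xi)$ and extended by zero. It is smooth on $\W_0\times\R^2$,
because $\chi$ has compact support in $U$. Moreover, it vanishes for
$|\xi|\ge1$, and $\psi(\E,0)=f(V_h)/\sqrt{\det\A_h}$.

\medskip\noindent
\emph{2. Integration by parts.} The function
\[
M(\E,\rho)=\int_0^{2\pi}\psi(\E,\rho\cos\theta,\rho\sin\theta)\,d\theta,
\qquad\rho\in\R,
\]
is smooth, and it is even in $\rho$ (replace $\theta$ by $\theta+\pi$). Hence
$\partial_\rho M=\rho M_1$, where
$M_1(\E,\rho)=\int_0^1\partial_\rho^2M(\E,t\rho)\,dt$ is smooth. Since
$M(\E,1)=0$, for every real $x$ we have
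\begin{equation}\label{parts}
\int_0^1\frac{M\,\rho\,d\rho}{\sqrt{x^2+\rho^2}}=-M(\E,0)\,|x|-K(\E,x),
\qquad K(\E,x)=\int_0^1M_1\,\rho\sqrt{x^2+\rho^2}\,d\rho .
\end{equation}
For $x=\dt$ the left-hand side is $I_{\chi f}$ in polar coordinates, and
$M(\E,0)|x|=2\pi f(V_h)|w_h|$. This proves the identity \eqref{main} with
$R_f=I_{(1-\chi)f}-K(\E,\dt)$.

\medskip\noindent
\emph{3. Regularity.} For $0<\rho\le1$ the function $\rho\sqrt{x^2+\rho^2}$ is
smooth in $x$. Its first two derivatives,
\[
\frac{\rho\,x}{\sqrt{x^2+\rho^2}}\qquad\text{and}\qquad
\frac{\rho^3}{(x^2+\rho^2)^{3/2}},
\]
are at most $1$ in absolute value. By dominated convergence
$K\in C^2(\W_0\times\R)$. As $\dt$ is smooth, $R_f\in C^2(\W_0)$.
\end{proof}

\begin{proof}[Proof of the theorems]
Let $\W$ be a ball centered at $\E_c$ whose closure lies in $\W_0$, and define
on $\W$
\begin{equation}\label{ext}
\Bigl(\pd{I_f}{y_i}\Bigr)_h^\pm=\pd{R_f}{y_i}
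-2\pi|w_h|\,\pd{}{y_i}\bigl[f(V_h)\bigr]\mp2\pi f(V_h)\pd{w_h}{y_i}.
\end{equation}
Every factor on the right is either $|w_h|$ or a function in $C^1(\W_0)$, so
both maps are Lipschitz-continuous on $\W$. On $\W^\pm$ we have
$|w_h|=\pm w_h$, so there \eqref{ext} is the derivative of \eqref{main}. By
subtraction,
\[
\Bigl(\pd{I_f}{y_i}\Bigr)_h^--\Bigl(\pd{I_f}{y_i}\Bigr)_h^+
=4\pi f(V_h)\pd{w_h}{y_i}\qquad\text{in }\W .
\]
Theorem~\ref{th2} is the case $f=\cos(n\hh\cdot V)$, $f=\sin(n\hh\cdot V)$.
Theorem~\ref{th1} is the case of the constant $f=-\mu'\kG^2/(2\pi)^2$. The
remaining terms of \eqref{Hbar} and \eqref{Ics} are smooth, and their
derivatives are added to both extensions.
\end{proof}

\begin{remark}\label{rem:double}
If $\E_c$ has more than one non-degenerate crossing point, we take one cutoff
for each point, with disjoint supports. The same proof gives
$I_f=R_f-2\pi\sum_hf(V_h)|w_h|$ with $R_f\in C^2$. Each choice of signs for the
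functions $\dt$ then yields a Lipschitz-continuous extension as in \eqref{ext},
and reversing one sign produces the jump computed above.
\end{remark}

\begin{remark}
Two signs differ from the arXiv version of \cite{mg18}, and neither affects the
result. First, the map displayed in Theorem 1 there lacks the minus sign of
\eqref{Hbar}, although the jump formula includes it. Second, we take $\A_h$ to
be half the Hessian, as in \cite{gt13}, while in the matrix displayed in
\cite{mg18} a term proportional to $\dt$ has the opposite sign. Using that
matrix changes $R_f$ by $\dt|\dt|$ times a smooth function. The gradient of
$R_f$ remains Lipschitz-continuous, which is all that \eqref{ext} requires.
\end{remark}

\section{Evolution of the orbit distance along generalized solutions}
\label{sec:gen}

By \eqref{Hbar}, \eqref{Hres} and \eqref{main}, near the crossing the whole
Hamiltonian has the form
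\begin{equation}\label{Hsplit}
\mathscr{H}=\mathscr{R}+\kappa\,|\dt|,\qquad
\kappa=\frac{\mu'\kG^2\Lambda}{2\pi\sqrt{\det\A_h}},
\end{equation}
with $\mathscr{R}$ of class $C^2$ and $\Lambda$ as in Corollary~\ref{cor}.
Since $\dt$ does not depend on $\sigma$, the component
$\partial\mathscr{H}/\partial\sigma$ is Lipschitz-continuous across $\Sigma$.

A generalized solution is a continuous curve $\Y(t)$ that solves \eqref{ham}
except at isolated crossing times, where $\dot\Y$ has finite one-sided limits.
Formula \eqref{Hsplit} also gives \cite[Proposition 1]{mg18}, through the same
vanishing Poisson bracket that is used there.

\begin{prop}
If a generalized solution reaches a non-degenerate crossing configuration at
time $t_c$, then $t\mapsto\dt(\E(t))$ is of class $C^1$ near $t_c$.
\end{prop}

\begin{proof}
For $t\ne t_c$ close to $t_c$ we have $\dt\neq0$ and
$\nabla_\Y\mathscr{H}=\nabla_\Y\mathscr{R}+|\dt|\nabla_\Y\kappa
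\pm\kappa\nabla_\Y\dt$. Since $\mathbb{J}_3$ is skew-symmetric, the last term
does not contribute to the derivative of $\dt$:
\[
\frac{d}{dt}\,\dt(\E(t))=\nabla_\Y\dt\cdot\mathbb{J}_3
\bigl(\nabla_\Y\mathscr{R}+|\dt|\nabla_\Y\kappa\bigr)
+\nabla_{E'}\dt\cdot\dot E'.
\]
The right-hand side is continuous at $t_c$, and so is $\dt(\E(t))$. The mean
value theorem gives the claim.
\end{proof}

\section{Conclusions}

We showed that, near a non-degenerate crossing, the resonant normal form is a
$C^2$ function plus an explicit smooth multiple of the orbit distance. The
extension theorems of \cite{gt13,mg18}, the jump formulas and the regularity of
the signed distance all follow by differentiating this decomposition. The
weight enters the singular term only through its value at the minimum point,
which is why the resonant harmonics need no separate analysis. Tangent
crossings, where $\A_h$ is degenerate, are excluded here as they are in those
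works.

\end{document}
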